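\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\slf}{\mathfrak{sl}_4(\mathbb C)}
\newcommand{\slt}{\mathfrak{sl}_2(\mathbb C)}
\newcommand{\Fix}{{\rm Fix}(G)}

\begin{document}

\title{\bf The $\slf$-modules of a hypercube,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin and Terwilliger attached three $\slf$-modules to the hypercube $H(N,2)$: the space $P_N$ of homogeneous polynomials of degree $N$ in four variables, the space $\Fix$ of invariant tensors in the third tensor power of the standard module, and the subconstituent algebra $T$. They obtained isometric module isomorphisms $P_N\to\Fix\to T$, found the images in $T$ of two monomial bases, and matched a decomposition of $P_N$ with the Wedderburn decomposition of $T$. We give a short self-contained proof of all these results. It rests on the product rule, two expansions of the Kronecker power of a $2\times2$ matrix, and division by the determinant of that matrix. Nothing about the structure of $T$ is assumed.
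\end{abstract}

\section{Introduction}

Terwilliger \cite{tSub} associated a subconstituent algebra $T$ with each vertex of a distance-regular graph. For the hypercube $H(N,2)$, the structure of $T$ was determined by Go \cite{go}, and Schrijver \cite{schrijver} used this algebra to bound the size of binary codes. Building on the $S_3$-symmetric viewpoint of \cite{S3}, Martin and Terwilliger \cite{MT} discovered that $T$ is a module for $\slf$. Our purpose is to give a simpler proof of their main results. We first recall these results; the definitions appear in the body of the paper.
\medskip

\noindent The Lie algebra $\slf$ acts by derivations on $P=\mathbb C[x,y,z,w]$, and preserves each homogeneous component $P_N$. Let $V$ be the standard module of $H(N,2)$, let $G$ be the automorphism group, and let $\Fix$ be the space of $G$-invariant vectors in $V^{\otimes3}$. It is shown in \cite{MT} that $\Fix$ and $T$ are $\slf$-modules on which six generators act in a prescribed combinatorial way, and that certain explicit maps
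\[
P_N\xrightarrow{\ \ddag\ }\Fix\xrightarrow{\ \varepsilon\ }T
\]
are module isomorphisms that preserve the Hermitian forms. Up to explicit scalars, their composition $\vartheta$ carries the monomials in $x,y,z,w$ to the matrices ${\sf E}^*_j{\sf A}_h{\sf E}^*_i$, and the monomials in a second set of variables $x^*,y^*,z^*,w^*$ to the matrices ${\sf E}_i{\sf A}^*_h{\sf E}_j$. Finally, $\vartheta$ carries a decomposition of $P_N$, indexed by the powers of $xy-zw$, to the Wedderburn decomposition of $T$.
\medskip

\noindent Our proof has three steps. First, we attach to each triple of vertices a monomial with one factor for each coordinate. The resulting map $V^{\otimes3}\to P_N$ respects the six generators by the product rule, and on $\Fix$ it is a multiple of $\ddag^{-1}$.
\medskip

\noindent Next, we expand one Kronecker power in two ways:
\[
\begin{pmatrix}x&w\\z&y\end{pmatrix}^{\otimes N}
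=\sum x^ry^sz^tw^u\,{\sf E}^*_j{\sf A}_h{\sf E}^*_i
=\sum x^{*r}y^{*s}z^{*t}w^{*u}\,{\sf E}_i{\sf A}^*_h{\sf E}_j .
\]
The map $\vartheta$ is obtained by differentiating this matrix, so its values on both bases can be read off. The module structure on $T$ then follows from a comparison of eigenvalues. This step replaces the second basis of $\Fix$ used in \cite{MT}, the evaluation of its norms through Krein parameters, and the weight space argument that fixes its normalization. It also yields the dimension and the two bases of $T$, for which \cite{MT} relies on earlier work.
\medskip

\noindent Next, we treat the Wedderburn decomposition. As in \cite{MT}, we compare two Casimir operators. We find the eigenspaces on $P_N$ by observing that, for every eigenvalue but one, the eigenvectors are divisible by $xy-zw$. This replaces the surjectivity of the lowering map, its adjointness to the raising map, and the infinite-dimensional $\slt$-modules used in \cite[Sections~12--14]{MT}.
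\medskip

\noindent We now credit the ideas that we borrow. The definitions and the description of the $G$-orbits by profiles come from \cite{MT}. The realization of the subconstituent algebra of a Hamming graph by symmetric tensors is known; see Levstein, Maldonado and Penazzi \cite{LMP}. The work closest to our method is that of Gijswijt \cite[Sections~3--5]{gijswijt}. He encodes a matrix by a polynomial, and on $T$ his encoding is $\vartheta^{-1}$ up to normalization. He also expresses multiplication by raising and lowering matrices through derivations, changes basis with generating functions, and finds powers of the determinant in the blocks of $T$. The monomial of a triple and its behavior under the Hadamard transform are familiar from joint weight enumerators and their MacWilliams identities \cite{MMS}. The identity in Lemma~\ref{lem:capelli} is the $2\times2$ Capelli identity (see \cite{HU}), and an equivalent form is \cite[Proposition~13.7]{MT}. We prove what we need from these sources.
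\medskip

\noindent Eight theorems are designated in \cite{MT} as its main results. The table shows where each is proved below, using the numbering of the arXiv version. We do not revisit the other topics of \cite{MT}, such as the hypergeometric sums.
\begin{center}
\begin{tabular}{l|l|l}
Subject & Theorems of \cite{MT} & This paper\\ \hline
$\Fix$ and $\ddag$ & 17.28, 17.34 & Theorem \ref{thm:fix}\\
The two bases & 18.20 & Theorem \ref{thm:bases}\\
$T$, $\varepsilon$ and $\vartheta$ & 18.16, 18.18, 18.21, 18.22 & Theorem \ref{thm:T}\\
The Wedderburn decomposition & 18.30 & Theorem \ref{thm:wed}
\end{tabular}
\end{center}

\section{Preliminaries}

We work over $\mathbb C$, and fix $N\in\mathbb N=\{0,1,2,\ldots\}$. An \emph{isometry} is a linear map that preserves the given Hermitian forms. The \emph{primitive idempotents} of a diagonalizable matrix are the projections belonging to its eigenspace decomposition. They are polynomials in the matrix.

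A \emph{profile} is a tuple $p=(r,s,t,u)\in\mathbb N^4$ with sum $N$. Whenever a profile $p$ is under discussion, we write
\[
p!=r!\,s!\,t!\,u!,\qquad h=t+u,\qquad i=u+s,\qquad j=s+t.
\]
The triple $(h,i,j)$ determines $p$, since $2s=i+j-h$, $2t=j+h-i$ and $2u=h+i-j$. The triples that arise are those that satisfy the triangle inequalities and have even sum at most $2N$. They form the index set $\mathcal P''_N$ of \cite{MT}. We put $\theta_n=N-2n$; this scalar is called both $\theta_n$ and $\theta^*_n$ in \cite{MT}.

\section{The $\slf$-module $P_N$}

Let $P=\mathbb C[x,y,z,w]$ and let $P_n$ be its homogeneous component of degree $n$, with $P_n=0$ for $n<0$. Define
\begin{align*}
x^*&=\tfrac12(x+y+z+w), & y^*&=\tfrac12(x+y-z-w),\\
z^*&=\tfrac12(x-y+z-w), & w^*&=\tfrac12(x-y-z+w).
\end{align*}
The four coefficient vectors are real and orthonormal. Hence, as $p$ runs over the profiles, each of the families
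\[
m_p=x^ry^sz^tw^u,\qquad\qquad m^*_p=x^{*r}y^{*s}z^{*t}w^{*u}
\]
is a basis of $P_N$. We give $P_N$ the Hermitian form for which the $m_p$ are orthogonal and $\Vert m_p\Vert^2=p!$.

View $\slf$ as the traceless endomorphisms of $P_1$. Each of these extends uniquely to a derivation of $P$. Since a commutator of derivations is a derivation, $P$ becomes an $\slf$-module, and each $P_n$ is a submodule.

\begin{definition}\label{def:gen}
Define six elements of $\slf$ by their values on $x,y,z,w$:
\[
\begin{array}{c|cccc}
 &x&y&z&w\\ \hline
A_1&y&x&w&z\\
A_2&z&w&x&y\\
A_3&w&z&y&x
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
 &x&y&z&w\\ \hline
A^*_1&x&y&-z&-w\\
A^*_2&x&-y&z&-w\\
A^*_3&x&-y&-z&w
\end{array}
\]
\end{definition}

\begin{note}
These elements generate $\slf$, so their actions determine a module structure. Indeed, the $A^*_k$ span the traceless diagonal matrices. Under the adjoint action of these matrices, the twelve off-diagonal matrix units have distinct weights, and their sum is $A_1+A_2+A_3$.
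\end{note}

\begin{lemma}\label{lem:eig}
The maps $A^*_1,A^*_2,A^*_3$ multiply $m_p$ by $\theta_h,\theta_i,\theta_j$ respectively. The maps $A_1,A_2,A_3$ multiply $m^*_p$ by $\theta_h,\theta_i,\theta_j$ respectively.
\end{lemma}
\begin{proof}
By the product rule, the three eigenvalues on $m_p$ are $r+s-t-u=\theta_h$, $r-s+t-u=\theta_i$ and $r-s-t+u=\theta_j$. By Definition~\ref{def:gen}, $A_k$ multiplies $x^*,y^*,z^*,w^*$ by the same signs by which $A^*_k$ multiplies $x,y,z,w$. So the same calculation applies to $m^*_p$.
\end{proof}

\noindent Let $D_x,D_y,D_z,D_w$ be the partial derivatives on $P$. For $f\in P$ write $f(D)=f(D_x,D_y,D_z,D_w)$.

\begin{lemma}\label{lem:diff}
For profiles $p,q$ we have $m_p(D)\,m_q=\delta_{p,q}\,p!=m^*_p(D)\,m^*_q$.
\end{lemma}
\begin{proof}
Clearly $m_p(D)m_p=p!$. If $p\ne q$ then some entry of $p$ exceeds the corresponding entry of $q$, so $m_p(D)m_q=0$. By orthonormality, the derivation $x^*(D)$ sends $x^*$ to $1$ and $y^*,z^*,w^*$ to $0$, and similarly for $y^*(D),z^*(D),w^*(D)$. These are therefore the partial derivatives in the starred variables, and the second equality follows like the first.
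\end{proof}

\section{The hypercube and the module $\Fix$}

The hypercube $H(N,2)$ has vertex set $X=\{1,-1\}^N$. The distance $\partial(\alpha,\beta)$ counts the coordinates $n$ with $\alpha_n\ne\beta_n$, and adjacency means distance one. Thus
\begin{equation}\label{eq:dist}
\theta_{\partial(\alpha,\beta)}=\sum_{n=1}^N\alpha_n\beta_n .
\end{equation}
Let $V$ have basis $X$, and let ${\sf A}\in{\rm End}(V)$ send each vertex to the sum of its neighbors. Give $V^{\otimes3}$ the Hermitian form for which the \emph{triples} $\alpha\otimes\beta\otimes\gamma$ $(\alpha,\beta,\gamma\in X)$ are orthonormal. The automorphism group $G$ of $H(N,2)$ permutes the triples by acting on all three factors. Let $\Fix$ be the space of $G$-invariant vectors in $V^{\otimes3}$.

\begin{definition}
Let $A^{(1)},A^{(2)},A^{(3)}\in{\rm End}(V^{\otimes3})$ apply $\sf A$ to the first, second, third factor respectively. Let $A^{*(1)},A^{*(2)},A^{*(3)}$ multiply each triple $\alpha\otimes\beta\otimes\gamma$ by $\theta_{\partial(\beta,\gamma)}$, $\theta_{\partial(\gamma,\alpha)}$, $\theta_{\partial(\alpha,\beta)}$ respectively.
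\end{definition}

\noindent As $G$ preserves distances, these six maps commute with $G$. Hence they preserve $\Fix$.

\begin{definition}
For $a,b,c\in\{1,-1\}$ put
\[
\mu(a,b,c)=\begin{cases}
x&\text{if }a=b=c,\\
y&\text{if }a\ne b=c,\\
z&\text{if }b\ne c=a,\\
w&\text{if }c\ne a=b.
\end{cases}
\]
Define a linear map $\pi:V^{\otimes3}\to P_N$ on triples by
\begin{equation}\label{eq:pi}
\pi(\alpha\otimes\beta\otimes\gamma)=\prod_{n=1}^N\mu(\alpha_n,\beta_n,\gamma_n).
\end{equation}
A triple \emph{has profile} $p$ if its image is $m_p$. Let $B_p$ be the sum of the triples with profile $p$.
\end{definition}

\begin{lemma}\label{lem:orbit}
The following hold for each profile $p$.
\begin{enumerate}
\item[\rm(i)] A triple $\alpha\otimes\beta\otimes\gamma$ has profile $p$ if and only if $\partial(\beta,\gamma)=h$, $\partial(\gamma,\alpha)=i$ and $\partial(\alpha,\beta)=j$.
\item[\rm(ii)] The triples with profile $p$ form one $G$-orbit. Each vertex is the first factor of exactly $N!/p!$ of them.
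\end{enumerate}
\end{lemma}
\begin{proof}
(i) The distance $\partial(\beta,\gamma)$ counts the factors $z,w$ in \eqref{eq:pi}. Likewise $\partial(\gamma,\alpha)$ counts the factors $w,y$, and $\partial(\alpha,\beta)$ counts the factors $y,z$. Now recall that $(h,i,j)$ determines $p$.

(ii) For fixed $\alpha$, listing the factors in \eqref{eq:pi} gives a bijection from the pairs $(\beta,\gamma)$ to the words of length $N$ in $x,y,z,w$. Exactly $N!/p!$ words have product $m_p$. By (i), $G$ preserves profiles. Sign changes of coordinates move any $\alpha$ to $(1,\ldots,1)$, and permutations of coordinates then fix this vertex while rearranging the word arbitrarily. Both kinds of map lie in $G$.
\end{proof}

\begin{lemma}\label{lem:pi}
For $k\in\{1,2,3\}$ we have $A_k\pi=\pi A^{(k)}$ and $A^*_k\pi=\pi A^{*(k)}$.
\end{lemma}
\begin{proof}
By Definition~\ref{def:gen}, $A_k$ acts on $\mu(a,b,c)$ by negating the $k$th argument, and $A^*_k$ multiplies $\mu(a,b,c)$ by the product of the other two arguments. Apply these derivations to \eqref{eq:pi}. For $A_k$, the product rule gives one term for each neighbor of the $k$th vertex of the triple. For $A^*_k$, it multiplies \eqref{eq:pi} by the scalar \eqref{eq:dist} for the other two vertices.
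\end{proof}

\noindent By Lemma~\ref{lem:orbit}(ii), the $B_p$ form an orthogonal basis of $\Fix$, and
\begin{equation}\label{eq:B}
\Vert B_p\Vert^2=\frac{2^NN!}{p!},\qquad\qquad \pi(B_p)=\frac{2^NN!}{p!}\,m_p .
\end{equation}

\begin{definition}
Let $\ddag:P_N\to\Fix$ be the linear bijection that sends $m_p$ to $(2^NN!)^{-1/2}\,p!\,B_p$ for each profile $p$.
\end{definition}

\begin{theorem}\label{thm:fix}
There is an $\slf$-module structure on $\Fix$ in which $A_k$ acts as $A^{(k)}$ and $A^*_k$ acts as $A^{*(k)}$ for $k\in\{1,2,3\}$. The map $\ddag$ is an isometry and an isomorphism of $\slf$-modules.
\end{theorem}
\begin{proof}
By \eqref{eq:B}, $\ddag$ is an isometry whose inverse is the restriction of $(2^NN!)^{-1/2}\pi$ to $\Fix$. Transport the module structure of $P_N$ along $\ddag$. By Lemma~\ref{lem:pi}, the generators act as stated.
\end{proof}

\section{The subconstituent algebra $T$}

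Fix $\varkappa\in X$. The maps in our theorems depend only on the graph and on $\varkappa$ (for $\ddag$, see Lemma~\ref{lem:orbit}(i)). After applying an automorphism we may therefore take $\varkappa=(1,\ldots,1)$.

Identify ${\rm End}(V)$ with the matrices indexed by $X$, and give it the Hermitian form for which the matrix units $e_{\beta,\gamma}$ are orthonormal. Let ${\sf A}^*$ be diagonal with $\alpha$-entry $\theta_{\partial(\varkappa,\alpha)}$. The \emph{subconstituent algebra} $T$ is the unital algebra generated by $\sf A$ and ${\sf A}^*$. For $0\le n\le N$, let ${\sf E}^*_n$ be the primitive idempotent of ${\sf A}^*$ for $\theta_n$, and let ${\sf A}_n$ be the sum of the $e_{\beta,\gamma}$ with $\partial(\beta,\gamma)=n$.

We index $2\times2$ matrices by $1,-1$ in this order, so that a Kronecker product of $N$ of them is indexed by $X$. Put
\[
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
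K=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
{\sf K}=K^{\otimes N}.
\]
Then ${\sf K}^2=I$ and $KYK={\rm diag}(1,-1)$. The matrix $\sf A$ is the sum of the $N$ Kronecker products with one factor $Y$ and all other factors $I$. Hence ${\sf KAK}={\sf A}^*$ by \eqref{eq:dist}. So $\sf A$ is diagonalizable, and its primitive idempotent for $\theta_n$ is
\begin{equation}\label{eq:E}
{\sf E}_n={\sf K}{\sf E}^*_n{\sf K}\qquad\qquad(0\le n\le N).
\end{equation}
Let ${\sf A}^*_n$ be the diagonal matrix whose diagonal is the vector $2^N{\sf E}_n\varkappa$. The next lemma is the standard self-duality of the hypercube.

\begin{lemma}\label{lem:dual}
For $0\le n\le N$ we have ${\sf A}_n\in T$ and ${\sf K}{\sf A}_n{\sf K}={\sf A}^*_n$.
\end{lemma}
\begin{proof}
The matrix ${\sf A}_n$ is the sum of the Kronecker products with $n$ factors $Y$ and all other factors $I$. So ${\sf K}{\sf A}_n{\sf K}$ is diagonal, and its $\alpha$-entry is the $n$th elementary symmetric function of $\alpha_1,\ldots,\alpha_N$. This depends only on $\partial(\varkappa,\alpha)$. By \eqref{eq:E}, ${\sf A}_n$ is thus a linear combination of ${\sf E}_0,\ldots,{\sf E}_N$, and lies in $T$. To find the diagonal of ${\sf K}{\sf A}_n{\sf K}$, apply it to the all-ones vector ${\bf 1}=2^{N/2}{\sf K}\varkappa$:
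\[
{\sf K}{\sf A}_n{\sf K}{\bf 1}=2^{N/2}{\sf K}{\sf A}_n\varkappa
=2^{N/2}{\sf K}{\sf E}^*_n{\bf 1}=2^N{\sf E}_n\varkappa. \qedhere
\]
\end{proof}

\begin{definition}
For each profile $p$ put
\[
U_p={\sf E}^*_j{\sf A}_h{\sf E}^*_i,\qquad\qquad U^*_p={\sf E}_i{\sf A}^*_h{\sf E}_j .
\]
Define a linear map $\varepsilon:V^{\otimes3}\to{\rm End}(V)$ on triples by
\[
\varepsilon(\alpha\otimes\beta\otimes\gamma)=2^{N/2}\,\delta_{\alpha,\varkappa}\,e_{\beta,\gamma},
\]
and define $\vartheta(f)=\varepsilon(f^\ddag)$ for $f\in P_N$.
\end{definition}

\noindent By Lemma~\ref{lem:orbit}(i), $U_p$ is the sum of the $e_{\beta,\gamma}$ such that $\varkappa\otimes\beta\otimes\gamma$ has profile $p$. Therefore
\begin{equation}\label{eq:epsB}
\varepsilon(B_p)=2^{N/2}U_p .
\end{equation}
We come to the key identity. It concerns matrices with entries in $P$.

\begin{proposition}\label{prop:key}
The matrix $M=\begin{pmatrix}x&w\\z&y\end{pmatrix}$ satisfies
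\[
M^{\otimes N}=\sum_p m_p\,U_p=\sum_p m^*_p\,U^*_p ,
\]
where the sums are over all profiles.
\end{proposition}
\begin{proof}
The $(b,c)$-entry of $M$ is $\mu(1,b,c)$. So the $(\beta,\gamma)$-entry of $M^{\otimes N}$ is $\pi(\varkappa\otimes\beta\otimes\gamma)$, which gives the first expansion. Next, multiplication of $2\times2$ matrices gives
\[
KMK=\begin{pmatrix}x^*&z^*\\w^*&y^*\end{pmatrix}.
\]
This is the transpose of $M$ with the variables starred. Starring the variables in the first expansion and transposing, we obtain
\[
{\sf K}M^{\otimes N}{\sf K}=\sum_p m^*_p\,{\sf E}^*_i{\sf A}_h{\sf E}^*_j .
\]
Conjugate by $\sf K$, and use \eqref{eq:E} and Lemma~\ref{lem:dual}.
\end{proof}

\begin{theorem}\label{thm:bases}
For each profile $p$,
\[
\vartheta(m_p)=\frac{p!}{(N!)^{1/2}}\,{\sf E}^*_j{\sf A}_h{\sf E}^*_i,
\qquad\qquad
\vartheta(m^*_p)=\frac{p!}{(N!)^{1/2}}\,{\sf E}_i{\sf A}^*_h{\sf E}_j .
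\]
\end{theorem}
\begin{proof}
The first formula follows from \eqref{eq:epsB} and the definition of $\ddag$. We claim that
\[
\vartheta(f)=(N!)^{-1/2}\,f(D)\,M^{\otimes N}\qquad\qquad(f\in P_N),
\]
where $f(D)$ is applied to each entry. For $f=m_p$ this holds by the first formula, Lemma~\ref{lem:diff}, and the first expansion in Proposition~\ref{prop:key}. The claim follows by linearity. Now take $f=m^*_p$, and use Lemma~\ref{lem:diff} with the second expansion.
\end{proof}

\begin{lemma}\label{lem:onto}
The map $\varepsilon$ restricts to an isometric bijection $\Fix\to T$.
\end{lemma}
\begin{proof}
The $U_p$ are $(0,1)$-matrices with disjoint supports, and $U_p$ has $N!/p!$ nonzero entries by Lemma~\ref{lem:orbit}(ii). By \eqref{eq:B} and \eqref{eq:epsB}, $\varepsilon$ maps $\Fix$ isometrically, hence injectively, onto the span $T'$ of the $U_p$. We have $T'\subseteq T$ by Lemma~\ref{lem:dual}. Checking on triples, we find
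\begin{equation}\label{eq:left}
\varepsilon(A^{(2)}v)={\sf A}\,\varepsilon(v),\qquad
\varepsilon(A^{*(3)}v)={\sf A}^*\varepsilon(v)\qquad(v\in V^{\otimes3}).
\end{equation}
So $T'$ is closed under left multiplication by $\sf A$ and ${\sf A}^*$. It also contains $I=\sum_n{\sf E}^*_n=\sum_nU_{(N-n,n,0,0)}$. Hence $T'=T$.
\end{proof}

\noindent By Theorem~\ref{thm:bases} and Lemma~\ref{lem:onto}, the $U_p$ form a basis of $T$, and so do the $U^*_p$. In particular $\dim T=\binom{N+3}{3}$. We can now define the six maps on $T$ considered in \cite{MT}.

\begin{definition}\label{def:calA}
Let $\mathcal A^{(1)},\mathcal A^{(2)},\mathcal A^{(3)}\in{\rm End}(T)$ multiply each $U^*_p={\sf E}_i{\sf A}^*_h{\sf E}_j$ by $\theta_h,\theta_i,\theta_j$ respectively. Let $\mathcal A^{*(1)},\mathcal A^{*(2)},\mathcal A^{*(3)}\in{\rm End}(T)$ multiply each $U_p={\sf E}^*_j{\sf A}_h{\sf E}^*_i$ by $\theta_h,\theta_i,\theta_j$ respectively.
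\end{definition}

\begin{theorem}\label{thm:T}
There is an $\slf$-module structure on $T$ in which $A_k$ acts as $\mathcal A^{(k)}$ and $A^*_k$ acts as $\mathcal A^{*(k)}$ for $k\in\{1,2,3\}$. Each of $\vartheta:P_N\to T$ and $\varepsilon:\Fix\to T$ is an isometry and an isomorphism of $\slf$-modules.
\end{theorem}
\begin{proof}
Both maps are isometric bijections, by Theorem~\ref{thm:fix} and Lemma~\ref{lem:onto}. Transport the module structure of $P_N$ along $\vartheta$. By Lemma~\ref{lem:eig} and Theorem~\ref{thm:bases}, the generators act as the maps in Definition~\ref{def:calA}. On $\Fix$, the map $\varepsilon=\vartheta\circ\ddag^{-1}$ is a composition of module isomorphisms.
\end{proof}

\section{The Wedderburn decomposition of $T$}

Put $L=D_xD_y-D_zD_w$, and let $R\in{\rm End}(P)$ be multiplication by $\det M=xy-zw$. Note that $R$ is injective. Define $C\in{\rm End}(P)$ and $\phi\in T$ by
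\[
C=\frac{4A_2^2+4A_3^{*2}-[A_2,A^*_3]^2}{8},\qquad\qquad
\phi=\frac{4{\sf A}^2+4{\sf A}^{*2}-[{\sf A},{\sf A}^*]^2}{8}.
\]
The maps $L,R,C$ are called $L_1,R_1,C_1$ in \cite{MT}. For $n\in\mathbb N$ put $\lambda_n=n(n+2)/2$. These scalars are distinct.

\begin{lemma}\label{lem:capelli}
We have $CR=RC$. For $n\in\mathbb N$ we have $C=\lambda_nI-2RL$ on $P_n$.
\end{lemma}
\begin{proof}
The derivations $A_2,A^*_3$ annihilate $xy-zw$. So they commute with $R$, and hence so does $C$. Now consider the derivations
\begin{align*}
E&=xD_z+wD_y, & \Omega_+&=xD_x+wD_w,\\
F&=zD_x+yD_w, & \Omega_-&=yD_y+zD_z,
\end{align*}
and $H=\Omega_+-\Omega_-$. Evaluation on $x,y,z,w$ gives $A_2=E+F$, $A^*_3=H$ and
\begin{equation}\label{eq:sl2}
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H.
\end{equation}
Hence $[A_2,A^*_3]=2(F-E)$, and
\[
C=EF+FE+H^2/2=2FE+H+H^2/2 .
\]
By the product rule,
\begin{align*}
FE&=\Omega_-+xzD_xD_z+ywD_yD_w+zwD_xD_y+xyD_zD_w,\\
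RL&=xyD_xD_y+zwD_zD_w-zwD_xD_y-xyD_zD_w .
\end{align*}
Adding, we get $FE+RL=\Omega_-+\Omega_+\Omega_-$. Therefore
\[
C+2RL=(\Omega_++\Omega_-)+(\Omega_++\Omega_-)^2/2 .
\]
Finally, $\Omega_++\Omega_-$ acts on $P_n$ as $nI$.
\end{proof}

\begin{lemma}\label{lem:descent}
The eigenvalues of $C$ on $P_N$ are $\lambda_{N-2\ell}$ $(0\le\ell\le\lfloor N/2\rfloor)$. The eigenspace for $\lambda_{N-2\ell}$ is $R^\ell\bigl({\rm Ker}(L)\cap P_{N-2\ell}\bigr)$.
\end{lemma}
\begin{proof}
For $\lambda\in\mathbb C$ write $P_n(\lambda)=\{f\in P_n\mid Cf=\lambda f\}$. We claim that for $n\in\mathbb N$,
\[
P_n(\lambda)=\begin{cases}
{\rm Ker}(L)\cap P_n&\text{if }\lambda=\lambda_n,\\
R\bigl(P_{n-2}(\lambda)\bigr)&\text{if }\lambda\ne\lambda_n.
\end{cases}
\]
By Lemma~\ref{lem:capelli}, a polynomial $f\in P_n$ lies in $P_n(\lambda)$ exactly when $(\lambda_n-\lambda)f=2RLf$. Since $R$ is injective, this settles the case $\lambda=\lambda_n$. If $\lambda\ne\lambda_n$, it shows that $P_n(\lambda)\subseteq R(P_{n-2})$. As $R$ is injective and commutes with $C$, for $g\in P_{n-2}$ we have $Rg\in P_n(\lambda)$ exactly when $g\in P_{n-2}(\lambda)$. This proves the claim.

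Apply the claim for $n=N,N-2,\ldots$ in turn. If $\lambda=\lambda_{N-2\ell}$ we reach the stated space, which is nonzero because it contains $R^\ell x^{N-2\ell}$. For any other $\lambda$ we reach a negative degree, so $P_N(\lambda)=0$.
\end{proof}

\begin{theorem}\label{thm:wed}
The matrix $\phi$ is diagonalizable, and its eigenvalues are $\lambda_{N-2\ell}$ $(0\le\ell\le\lfloor N/2\rfloor)$. Let $\phi_\ell$ be its primitive idempotent for $\lambda_{N-2\ell}$. Then $T$ is the orthogonal direct sum of the spaces $\phi_\ell T$, and
\[
\vartheta\Bigl(R^\ell\bigl({\rm Ker}(L)\cap P_{N-2\ell}\bigr)\Bigr)=\phi_\ell T
\qquad\qquad(0\le\ell\le\lfloor N/2\rfloor).
\]
\end{theorem}
\begin{proof}
The matrices ${\sf A},{\sf A}^*$ are real and symmetric, and hence so is $\phi$. Thus $\phi$ is diagonalizable, and its primitive idempotents $e$ are real symmetric elements of $T$. They have sum $I$, and the product of any two distinct ones is zero. So $T$ is the orthogonal direct sum of the nonzero spaces $eT$. Left multiplication by $\phi$ acts on $eT$ as the eigenvalue belonging to $e$, so these spaces are its eigenspaces. By Theorem~\ref{thm:fix} and \eqref{eq:left},
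\[
\vartheta(Cf)=\phi\,\vartheta(f)\qquad\qquad(f\in P_N).
\]
Hence the bijection $\vartheta$ matches the eigenspaces in Lemma~\ref{lem:descent} with the spaces $eT$, preserving eigenvalues.
\end{proof}

\noindent The eight theorems are now proved. The decomposition $T=\sum_\ell\phi_\ell T$ is the Wedderburn decomposition by a result of Go \cite{go}, which is quoted in \cite{MT}. For completeness we derive this result too. We use two textbook facts.
\begin{enumerate}
\item[(a)] If linear maps $E,F,H$ satisfy \eqref{eq:sl2}, then $EF+FE+H^2/2$ commutes with them, and acts as $\lambda_nI$ on any irreducible submodule of dimension $n+1$ \cite[Sections~6,~7]{humphreys}.
\item[(b)] (Burnside's theorem; see \cite{LR}.) If $W$ is a nonzero finite-dimensional complex vector space, then the only unital subalgebra of ${\rm End}(W)$ that acts irreducibly on $W$ is ${\rm End}(W)$.
\end{enumerate}

\begin{proposition}
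For $0\le\ell\le\lfloor N/2\rfloor$, the space $\phi_\ell T$ is a minimal two-sided ideal of $T$, isomorphic as an algebra to ${\rm Mat}_{N-2\ell+1}(\mathbb C)$.
\end{proposition}
\begin{proof}
Under $\vartheta$, the maps $A_2,A^*_3,C$ become left multiplication by ${\sf A},{\sf A}^*,\phi$. So $\phi$ is central by (a), and each $\phi_\ell T$ is a two-sided ideal. The maps $A_2,A^*_3$ generate the same algebra as $E,F,H$, so the left ideals of $T$ correspond to the submodules of $P_N$ for $E,F,H$.

Let $W$ be a minimal nonzero left ideal of $T$ inside $\phi_\ell T$. Then $\vartheta^{-1}(W)$ is irreducible and $C$ acts on it as $\lambda_{N-2\ell}I$. So $\dim W=N-2\ell+1$ by (a). Since $\phi_\ell$ acts on $W$ as the identity, the algebra homomorphism $\phi_\ell T\to{\rm End}(W)$ is surjective by (b). Summing $(n+1)^2=\binom{n+3}{3}-\binom{n+1}{3}$ over $n=N,N-2,\ldots$ gives
\[
\sum_{\ell=0}^{\lfloor N/2\rfloor}(N-2\ell+1)^2=\binom{N+3}{3}=\dim T .
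\]
Hence each of these surjections is an isomorphism. A full matrix algebra is simple, so each $\phi_\ell T$ is minimal.
\end{proof}

\end{document}
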